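\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\eff}{\mathsf{eff}}
\DeclareMathOperator{\gldim}{\mathsf{gl.dim}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\let\mod\relax
\DeclareMathOperator{\mod}{\mathsf{mod}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\mr}{\mathsf{m}}
\newcommand{\ob}{\mathsf{o}}
\newcommand{\GP}{\mathsf{GP}}
\newcommand{\Kb}{\mathsf{K}^{\mathsf{b}}}
\newcommand{\Db}{\mathsf{D}^{\mathsf{b}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
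\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Extension functors and a conjecture of Auslander]{Extension functors of $n$-abelian categories and a conjecture of Auslander}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gulisz attached an extension bifunctor to every $0$-abelian category with enough injectives. He proved for it an exact sequence, a Hilton-Rees theorem, and Auslander's conjecture on direct summands. We determine how far these results extend. For every $n \geqslant 0$, an $n$-abelian category with enough injectives satisfies Auslander's conjecture if and only if the group $K_{-1}$ of its subcategory of injectives vanishes. For $n = 1$, this solves the problem of characterizing the abelian categories for which the conjecture holds. The group is always zero for $n = 0$, whereas for each $n \geqslant 1$ it can be any abelian group. We also prove that a $0$-abelian category has an extension bifunctor if and only if it is integral, in which case the Hilton-Rees theorem holds after a completion.
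\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{G0}, Gulisz extended Jasso's $n$-abelian categories \cite{Jasso} to the case $n = 0$. The core of that paper is a bifunctor $\E_{\C}(-,-)$, defined for a $0$-abelian category $\C$ with enough injectives or projectives, which plays the role of $\Ext^{1}$. When $\C$ has enough injectives, three theorems are proved about it:
\begin{itemize}
\item every bimorphism induces a ``not so long exact sequence'' \cite[Theorem 4.10]{G0};
\item every direct summand of $\E_{\C}(-,X)$ is of the form $\E_{\C}(-,V)$ \cite[Theorem 4.14]{G0};
\item the injectively stable category of $\C$ embeds fully into $\mod \C$ \cite[Theorem 4.16]{G0}.
\end{itemize}
We find out what happens when $n$ is arbitrary, and when the injectives are taken away.

The second theorem is the case $n = 0$ of a conjecture that goes back to Auslander \cite{A66}: if $\A$ is an abelian category with enough injectives, then every direct summand of $\Ext^{1}_{\A}(-,X)$ is isomorphic to some $\Ext^{1}_{\A}(-,V)$. The conjecture was proved by Auslander \cite{A66} for finite global dimension, by Freyd \cite{Freyd} for categories with countable powers, and by Martsinkovsky \cite{Mar} for length categories. It is false in general \cite{A69}, and the characterization of the categories for which it holds is recorded as an open problem in \cite[Subsection 4.3]{G0}.

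An $n$-abelian category $\C$ with enough injectives has \textit{extension functors} $\E_{\C}(-,X)$ for every $n \geqslant 0$, see Subsection \ref{sub.ext}. They are those of Gulisz if $n = 0$, and they are the functors $\Ext^{1}_{\C}(-,X)$ if $n = 1$. We say that $\C$ \textit{satisfies Auslander's conjecture} if their direct summands are again extension functors, up to isomorphism. Our main result is the following.

\begin{theorem}\label{thm.main}
Let $n \geqslant 0$, let $\C$ be an $n$-abelian category with enough injectives, and let $\I$ be its subcategory of injective objects. Every direct summand $F$ of an extension functor has a class $\ob(F) \in K_{-1}(\I)$, additive in $F$, such that:
\begin{enumerate}
\item[(a)] $F \simeq \E_{\C}(-,V)$ for some $V \in \C$ if and only if $\ob(F) = 0$.
\item[(b)] Every element of $K_{-1}(\I)$ is of the form $\ob(F)$.
\end{enumerate}
In particular, $\C$ satisfies Auslander's conjecture if and only if $K_{-1}(\I) = 0$.
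\end{theorem}

The theorems of Gulisz, Auslander and Freyd are three cases in which $K_{-1}(\I)$ is easily seen to vanish. The next result shows that no restriction on this group is possible once $n$ is positive. Thus $n = 0$ is the only value for which the conjecture always holds.

\begin{theorem}\label{thm.real}
For every $n \geqslant 1$ and every abelian group $G$, there is an $n$-abelian category with enough injectives whose subcategory $\I$ of injectives satisfies $K_{-1}(\I) \simeq G$.
\end{theorem}

Now let $n = 0$, and drop the assumption on injectives. One would like to have the bifunctor $\E_{\C}(-,-)$ for all $0$-abelian categories. This is impossible, and we identify the exact condition that is needed. Recall from \cite{Rump} that a category with kernels and cokernels is \textit{integral} if epimorphisms are stable under pullbacks and monomorphisms are stable under pushouts.

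\begin{theorem}\label{thm.int}
A $0$-abelian category $\C$ has a biadditive bifunctor with natural not so long exact sequences if and only if $\C$ is integral. In this case there is a smallest such bifunctor $\E_{\C}(-,-)$, and it has not so long exact sequences in both variables. If $\C$ has enough injectives or enough projectives, then $\C$ is integral and $\E_{\C}(-,-)$ is the bifunctor of \cite{G0}.
\end{theorem}

Let us describe the sections and their relation to earlier work.

Section \ref{sec.zero} proves Theorem \ref{thm.int} by localizing at the bimorphisms, a technique used for integral categories by Rump \cite{Rump}. We then prove a completed Hilton-Rees theorem. It is a counterpart of Matlis' description of the endomorphisms of $K/R$ for a domain $R$ with field of fractions $K$ \cite{Matlis}, and of a recent theorem of Martsinkovsky and Torrecillas Jover for abelian categories \cite[Theorem 6.8]{MT}. We also give examples showing that Theorem \ref{thm.main} fails without enough injectives.

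In Section \ref{sec.quot}, we decide which idempotents split in an ideal quotient of an additive category, using results of Schlichting \cite{Sch} and Bondarko \cite{Bon}. It is known that $K_{-1}$ measures the failure of idempotent completeness for singularity categories, and hence for stable categories of maximal Cohen-Macaulay modules over Gorenstein rings; see \cite{Sch} and \cite[Example A.20]{AGH}. Drinfeld \cite[Theorem 3.6]{Dr} found a similar obstruction for Tate modules. The quotients that we need are in general not triangulated.

Section \ref{sec.aus} contains the proofs of Theorems \ref{thm.main} and \ref{thm.real}, and an application to modules over rings. Theorem \ref{thm.real} relies on Appendix \ref{sec.app}, where we show that the bounded homotopy category of any additive category over a field is the stable category of a Frobenius \textit{abelian} category.

\subsection{Conventions and preliminaries}

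Subcategories are full unless stated otherwise. All categories under study are regarded as small, after enlarging the universe if necessary. We write $\B^{\natural}$ for the idempotent completion of $\B$.

The letter $\C$ denotes an additive and idempotent complete category. We write $\Mod \C$ for the contravariant additive functors from $\C$ to abelian groups, and $\mod \C$ for the finitely presented ones. For a morphism $f$ in $\C$, we let $\mr(f)$ be the cokernel of $\C(-,f)$. A module $F \in \mod \C$ is \textit{effaceable} if it has no nonzero morphism to a representable module. If $\B$ is an additive subcategory of $\C$, then $\langle \B \rangle$ is the ideal of morphisms factoring through an object of $\B$. We write $\I$ for the subcategory of injective objects of $\C$, and $\overline{\C} = \C / \langle \I \rangle$.

For $n \geqslant 0$, the category $\C$ has $n$-kernels if and only if $\mod \C$ is abelian with $\gldim (\mod \C) \leqslant n+1$, see \cite[Proposition 3.2]{G1} and \cite[Proposition 2.1]{G0}. It is \textit{$0$-abelian} if it has $0$-kernels and $0$-cokernels. This means that every morphism is a split epimorphism followed by a monomorphism, and also an epimorphism followed by a split monomorphism. For a $0$-abelian category $\C$, we use the following facts from \cite[Corollary 2.3 and Propositions 3.1 and 3.6]{G0}:
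\begin{itemize}
\item subcategories closed under finite direct sums and summands are $0$-abelian;
\item the effaceable modules are the modules $\mr(f)$ with $f$ a \textit{bimorphism}, that is, both a monomorphism and an epimorphism;
\item every module in $\mod \C$ is the direct sum of an effaceable and a projective module.
\end{itemize}

\section{\texorpdfstring{$0$}{0}-Abelian categories without enough injectives}\label{sec.zero}

In this section, $\C$ is $0$-abelian. We characterize when it is integral, prove Theorem \ref{thm.int}, and examine what remains of the Hilton-Rees theorem and of Auslander's conjecture.

\subsection{Their integrality}

We identify $\C$ with the projective objects of $\mod \C$. Since subobjects of projectives are projective, pullbacks in $\C$ are computed in $\mod \C$. A pushout in $\C$ is obtained from the pushout in $\mod \C$ by discarding its effaceable summand. The equivalence of (a) and (b) below is a special case of a result in \cite{Rump}.

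\begin{proposition}\label{prop.int}
The following are equivalent:
\begin{enumerate}
\item[(a)] Epimorphisms in $\C$ are stable under pullbacks.
\item[(b)] Monomorphisms in $\C$ are stable under pushouts.
\item[(c)] If $f : X \to Y$ is a bimorphism and $(f \ \, p) : X \oplus P \to Y$ is a monomorphism in $\C$, then $P = 0$.
\item[(d)] Every subobject in $\mod \C$ of an effaceable module is effaceable.
\end{enumerate}
\end{proposition}

\begin{proof}
In the setting of (c), the pullback of $f$ along $p$ is $0 \to P$. Hence (a) implies (c).

Suppose that (d) fails. Then there are a bimorphism $f : X \to Y$ and a monomorphism $P \to \mr(f)$ with $P$ nonzero and projective. If $p : P \to Y$ lifts it, then $(f \ \, p)$ is a monomorphism. So (c) implies (d).

Assume (d). Let $X \to Y$ be a monomorphism in $\C$, and let $M \oplus P$ be its pushout in $\mod \C$ along $X \to Z$, with $M$ effaceable and $P$ projective. As $Z \to M \oplus P$ is a monomorphism, the kernel of $Z \to P$ embeds into $M$. This kernel is therefore effaceable, and it embeds into $Z$, so it is zero. Thus (b) holds.

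We have shown that (a) implies (b). The converse follows by passing to $\C^{\op}$.
\end{proof}

\subsection{Their extension bifunctors}

An \textit{extension bifunctor} for $\C$ is a biadditive bifunctor $\E(-,-)$ from $\C^{\op} \times \C$ to abelian groups, together with a morphism $\partial_{f}$ for each bimorphism $f : X \to Y$, such that
\[ 0 \to \C(-,X) \xrightarrow{\C(-,f)} \C(-,Y) \xrightarrow{\ \partial_{f} \ } \E(-,X) \xrightarrow{\E(-,f)} \E(-,Y) \to 0 \]
is exact in $\Mod \C$. We require these \textit{not so long exact sequences} to be natural: if $f$ and $f'$ are bimorphisms and $yf = f'x$, then $\E(-,x) \partial_{f} = \partial_{f'} \C(-,y)$.

\begin{proof}[Proof of Theorem \ref{thm.int}]
Suppose that $\E$ is an extension bifunctor, and let $f$ and $f' = (f \ \, p)$ be as in Proposition \ref{prop.int}(c). Then $f'$ is a bimorphism and $f = f' \iota$, where $\iota : X \to X \oplus P$ is the inclusion. Naturality gives $\E(-,\iota) \partial_{f} = \partial_{f'}$. Since $\E(-,\iota)$ is a split monomorphism, $\partial_{f}$ and $\partial_{f'}$ have the same kernel. Now $p$ factors through $f'$, so by exactness $p = fq$ for some $q$. Then $f' \binom{-q}{1} = 0$, whence $P = 0$. Therefore $\C$ is integral.

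Conversely, let $\C$ be integral. Bimorphisms are then stable under pullbacks and pushouts, and they can be cancelled on both sides. So they admit a calculus of left and right fractions \cite{GZ}. The localization $\Q$ of $\C$ at the bimorphisms is additive, and $\C \to \Q$ is faithful. Define
\[ \E_{\C}(W,X) = \Q(W,X) / \C(W,X). \]
If $f : X \to Y$ is a bimorphism, then $\Q(-,f)$ is invertible. The snake lemma gives the not so long exact sequence, with $\partial_{f}(w) = [f^{-1}w]$. It is natural because $yf = f'x$ implies $xf^{-1} = f'^{-1}y$. The construction is self-dual, so we also get the sequences in the first variable.

We claim that $\E_{\C}$ embeds into any extension bifunctor $(\E',\partial')$, compatibly with the connecting morphisms. Write an element of $\Q(W,X)$ as $s^{-1}w$, where $s$ is a bimorphism with domain $X$, and send it to $\partial'_{s}(w)$. If $ts$ is a bimorphism, then naturality gives $\partial'_{ts}(tw) = \partial'_{s}(w)$. By taking common denominators, we see that the map is well defined and additive. It is clearly natural in $W$. It is natural in $X$ by the naturality of $\partial'$, applied to the pushouts of $s$. Finally, $\partial'_{s}(w) = 0$ if and only if $w$ factors through $s$, that is, $s^{-1}w \in \C(W,X)$. This proves the claim.

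Suppose now that $\C$ has enough injectives, and let $f$ and $p$ be as in Proposition \ref{prop.int}(c). Take a monomorphism $j : P \to I$ with $I$ injective. There is $h : Y \to I$ with $hf = 0$ and $hp = j$. As $f$ is an epimorphism, $h = 0$, so $P = 0$. Hence $\C$ is integral.

A bimorphism with injective domain is invertible, so
\begin{equation}\label{eq.inj}
\E_{\C}(-,I) = 0 \quad \text{for every } I \in \I.
\end{equation}
If $\eta_{X} : X \to I$ is a bimorphism with $I$ injective, then $\Q(-,X) \simeq \Q(-,I) = \C(-,I)$. This identifies $\E_{\C}(-,X)$ with $\mr(\eta_{X})$, naturally in $X$, which is the definition given in \cite[Subsection 4.2]{G0}. The case of enough projectives is dual.
\end{proof}

Note that \eqref{eq.inj} holds in every integral $0$-abelian category. The bimorphisms $s : X \to X'$ with a fixed domain form a directed system, in which $s \leqslant s'$ if $s' = ts$ for some $t$. Given $Y \in \C$, let $U_{s}$ be the subgroup of $\C(X,Y)$ of the morphisms of the form $gs$.

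\begin{theorem}\label{thm.HR}
Let $\C$ be an integral $0$-abelian category, and let $X,Y \in \C$. The assignment $g \mapsto \E_{\C}(-,g)$ induces an isomorphism
\[ \varprojlim_{s} \, \C(X,Y)/U_{s} \simeq \Hom(\E_{\C}(-,X), \E_{\C}(-,Y)), \]
and $\bigcap_{s} U_{s} = \langle \I \rangle(X,Y)$. Thus $\overline{\C} \to \Mod \C$ is faithful, and the morphisms between extension functors form the completion of $\overline{\C}(X,Y)$.
\end{theorem}

\begin{proof}
The module $\E_{\C}(-,X)$ is the directed union of the images $F_{s} \simeq \mr(s)$ of the morphisms $\partial_{s}$. By the Yoneda lemma, a morphism $F_{s} \to \E_{\C}(-,Y)$ is given by a class $[q] \in \E_{\C}(X',Y)$ such that $g = qs$ lies in $\C(X,Y)$. This morphism is the restriction of $\E_{\C}(-,g)$, and it vanishes if and only if $gs^{-1} \in \C(X',Y)$. Hence $\Hom(F_{s}, \E_{\C}(-,Y)) \simeq \C(X,Y)/U_{s}$. Taking the limit gives the isomorphism.

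It follows that $\bigcap_{s} U_{s}$ consists of the $g$ with $\E_{\C}(-,g) = 0$. By \eqref{eq.inj}, it contains $\langle \I \rangle(X,Y)$. Conversely, let $\E_{\C}(-,g) = 0$. By taking a $0$-cokernel and then a $0$-kernel, write $g = rbh$, with $h$ a split epimorphism, $b$ a bimorphism and $r : Z \to Y$ a split monomorphism. Then $\E_{\C}(-,bh)$ is an epimorphism and $\E_{\C}(-,r)$ is a monomorphism, so $\E_{\C}(-,Z) = 0$. This says that $\Q(-,Z) = \C(-,Z)$, so morphisms to $Z$ extend along bimorphisms. Every monomorphism is a bimorphism followed by a split monomorphism. Hence $Z$ is injective.
\end{proof}

If $\C$ has enough injectives, then $\eta_{X}$ is a largest element of the directed system, and we recover \cite[Theorem 4.16]{G0}.

\subsection{Some examples}

By \cite[Theorem 5.3]{G0}, the category $\proj \Lambda$ of finitely generated projective modules over a ring $\Lambda$ is $0$-abelian exactly when $\Lambda$ is semi-hereditary.

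\begin{proposition}\label{prop.ore}
Let $\Lambda$ be a semi-hereditary domain. Then $\proj \Lambda$ has an extension bifunctor if and only if $\Lambda$ is left and right Ore. In this case, $\E_{\proj \Lambda}(\Lambda,\Lambda) = K/\Lambda$, where $K$ is the division ring of fractions of $\Lambda$.
\end{proposition}

\begin{proof}
Every nonzero element of $\Lambda$ is a bimorphism $\Lambda \to \Lambda$. If $a, b \neq 0$ and $a\Lambda \cap b\Lambda = 0$, then $(a \ \, b)$ violates Proposition \ref{prop.int}(c). So integrality implies the right Ore condition and, by duality, the left one.

If $\Lambda$ is Ore on both sides, then $f$ is a monomorphism in $\proj \Lambda$ if and only if $f \otimes_{\Lambda} K$ is injective. By duality, $f$ is an epimorphism if and only if $f \otimes_{\Lambda} K$ is surjective. Proposition \ref{prop.int}(c) follows by counting dimensions. The induced map $\Q(\Lambda,\Lambda) \to K$ is injective, and it is surjective because every element of $K$ is a fraction.
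\end{proof}

So every Pr\"ufer domain has an extension bifunctor, while the free algebra $k\langle x,y \rangle$ has none. In the Ore case, an injective object $P$ of $\proj \Lambda$ satisfies $P = P \otimes_{\Lambda} K$ by \eqref{eq.inj}. Hence $\I = 0$ unless $\Lambda = K$. The same holds for projective objects, so these categories are not covered by \cite{G0}.

For $\Lambda = \mathbb{Z}$, the extension functors correspond to the groups $(\mathbb{Q}/\mathbb{Z})^{m}$. Since the endomorphism ring of $\mathbb{Q}/\mathbb{Z}$ is $\widehat{\mathbb{Z}}$, the completion in Theorem \ref{thm.HR} is necessary. Moreover, the Pr\"ufer groups are direct summands of $\mathbb{Q}/\mathbb{Z}$, so Auslander's conjecture fails even though $\I = 0$.

In fact, no additive invariant can replace $\ob(F)$ without enough injectives. Cozzens \cite{Coz} constructed a principal left and right ideal domain $\Lambda$, not a division ring, whose unique simple right module $S$ is injective. The module $K/\Lambda$ is a union of modules of finite length, and it is not finitely generated. So it is an infinite direct sum of copies of $S$. Thus $S \oplus K/\Lambda \simeq K/\Lambda$, and every additive invariant with values in a group vanishes on $S$. However, $S$ is not of the form $(K/\Lambda)^{m}$.

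\section{Idempotents in ideal quotients}\label{sec.quot}

In this section, $\C$ is any additive and idempotent complete category, and $\B$ is an additive subcategory of $\C$. We determine which objects of $(\C / \langle \B \rangle)^{\natural}$ belong to $\C / \langle \B \rangle$.

\subsection{Results from \texorpdfstring{$K$}{K}-theory}

Schlichting \cite{Sch} assigns functorially an abelian group $\mathbb{K}_{-1}(\mathcal{E})$ to each small exact category $\mathcal{E}$. For an additive category $\B$, the symbols $K_{0}(\B)$ and $K_{-1}(\B)$ always refer to the \textit{split} exact structure. For a triangulated category, $K_{0}$ is its usual Grothendieck group. The idempotent completion of a triangulated category is triangulated \cite{BS}. We use the following results.

\begin{enumerate}
\item[(K1)] If $\B$ is an additive subcategory of $\mathcal{E}$ and $\Kb(\B) \to \Db(\mathcal{E})$ is fully faithful, then there is an exact sequence, natural in the pair $(\mathcal{E},\B)$,
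\[ K_{0}(\Db(\mathcal{E})^{\natural}) \to K_{0}\big( (\Db(\mathcal{E})/\Kb(\B))^{\natural} \big) \to K_{-1}(\B) \to \mathbb{K}_{-1}(\mathcal{E}). \]
An exact functor that induces an equivalence of bounded derived categories induces an isomorphism on $\mathbb{K}_{-1}$. See \cite[Theorem 1]{Sch}.
\item[(K2)] $\mathbb{K}_{-1}$ vanishes on small abelian categories \cite[Theorem 6]{Sch}.
\item[(K3)] $K_{-1}(\proj \Lambda)$ is Bass' group $K_{-1}(\Lambda)$ \cite[Theorem 5]{Sch}.
\item[(K4)] Let $\T$ be generated, as a triangulated category, by an additive subcategory $\mathcal{H}$ such that $\T(X,Y[i]) = 0$ for all $X,Y \in \mathcal{H}$ and $i > 0$. Then the inclusion induces an isomorphism $K_{0}(\mathcal{H}^{\natural}) \simeq K_{0}(\T^{\natural})$. See \cite[Theorem 4.3.2, Proposition 5.2.2 and Theorem 5.3.1]{Bon}.
\end{enumerate}

\begin{lemma}\label{lem.van}
If $\C$ has $n$-kernels or $n$-cokernels for some $n \geqslant 0$, then $K_{-1}(\C) = 0$.
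\end{lemma}

\begin{proof}
If $\C$ has $n$-kernels, then $\mod \C$ is abelian of finite global dimension, and $\C$ is equivalent to its subcategory of projectives. Hence $\Kb(\C) \to \Db(\mod \C)$ is an equivalence, and we apply (K1) and (K2). If $\C$ has $n$-cokernels, we view $\C$ instead as the injectives of $(\mod \C^{\op})^{\op}$.
\end{proof}

\subsection{The obstruction}

The first lemma is a case of \cite[Proposition 8.1.1]{Bon}. We include its short proof.

\begin{lemma}\label{lem.verdier}
Let $\T = \Kb(\C)/\Kb(\B)$. The functor $\C / \langle \B \rangle \to \T$ is fully faithful, and $\T(X,Y[i]) = 0$ for $X,Y \in \C$ and $i > 0$.
\end{lemma}

\begin{proof}
The group $\T(X,Y[i])$ is the colimit of the groups of homotopy classes $Z \to Y[i]$. Here $s : Z \to X$ runs over the cocones of the chain maps $X \to N$ with $N \in \Kb(\B)$. Such a chain map factors through the subcomplex $N^{\geqslant 0}$. So it suffices to consider
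\[ Z = (X \to N^{0} \to N^{1} \to \cdots), \]
with $X$ in degree $0$ and $s$ the identity in that degree. There is no nonzero chain map $Z \to Y[i]$ for $i > 0$. The chain maps $Z \to Y$ are the maps $fs$ with $f \in \C(X,Y)$, and $fs$ is null-homotopic if and only if $f$ factors through $X \to N^{0}$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem.cancel}
Let $M \in (\C / \langle \B \rangle)^{\natural}$. If $M \oplus Y \simeq X$ for some $X,Y \in \C$, then $M \simeq V$ for some $V \in \C$.
\end{lemma}

\begin{proof}
Let $p : X \to Y$ and $j : Y \to X$ be morphisms in $\C$ representing the projection and the inclusion. Then $1 - pj = ba$ for some $a : Y \to B$ and $b : B \to Y$ with $B \in \B$. So $(p \ \, b) : X \oplus B \to Y$ is a split epimorphism in $\C$. As $\C$ is idempotent complete, it is the projection of a decomposition $X \oplus B \simeq V \oplus Y$. In $(\C / \langle \B \rangle)^{\natural}$, both $V$ and $M$ are kernels of the class of $p$.
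\end{proof}

\begin{theorem}\label{thm.quot}
There is an exact sequence
\[ K_{0}(\C) \to K_{0}\big( (\C / \langle \B \rangle)^{\natural} \big) \xrightarrow{\ \ob \ } K_{-1}(\B) \to K_{-1}(\C) \]
with the following properties:
\begin{enumerate}
\item[(a)] An object $M \in (\C / \langle \B \rangle)^{\natural}$ is isomorphic to an object of $\C / \langle \B \rangle$ if and only if $\ob(M) = 0$.
\item[(b)] Every element of the kernel of $K_{-1}(\B) \to K_{-1}(\C)$ is $\ob(M)$ for some object $M$.
\end{enumerate}
Hence $\C / \langle \B \rangle$ is idempotent complete if and only if $K_{-1}(\B) \to K_{-1}(\C)$ is injective.
\end{theorem}

\begin{proof}
Apply (K1) to $\C$ with its split exact structure. By (K4), the first term is $K_{0}(\C)$. The image of $\C$ generates $\Kb(\C)/\Kb(\B)$, so by Lemma \ref{lem.verdier} and (K4) the second term is $K_{0}((\C / \langle \B \rangle)^{\natural})$. This gives the sequence, and shows that $\ob$ vanishes on the objects of $\C$.

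If $\ob(M) = 0$, then $[M] = [X] - [Y]$ with $X,Y \in \C$. So $M \oplus Y \oplus N \simeq X \oplus N$ for some $N \in (\C / \langle \B \rangle)^{\natural}$. After adding a complement to $N$, we may assume that $N \in \C$. Now Lemma \ref{lem.cancel} gives (a).

An element as in (b) has the form $\ob(M) - \ob(N)$. Choose $N'$ such that $N \oplus N'$ is isomorphic to an object of $\C$. Then the element equals $\ob(M \oplus N')$.
\end{proof}

\begin{corollary}\label{cor.zero}
If $\C$ is $0$-abelian and $\B$ is closed under direct summands, then $K_{-1}(\B) = 0$ and $\C / \langle \B \rangle$ is idempotent complete.
\end{corollary}

\begin{proof}
The category $\B$ is $0$-abelian. Apply Lemma \ref{lem.van} to it, and then Theorem \ref{thm.quot}.
\end{proof}

\section{\texorpdfstring{$n$}{n}-Abelian categories with enough injectives}\label{sec.aus}

We now define the extension functors for all $n \geqslant 0$ and prove Theorem \ref{thm.main}. After drawing some consequences, we prove Theorem \ref{thm.real}.

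\subsection{Their extension functors}\label{sub.ext}

Let $\C$ be $n$-abelian with enough injectives. For each $X \in \C$, choose an $n$-exact sequence
\[ X^{\bullet} = (X = X^{0} \to X^{1} \to \cdots \to X^{n+1}) \]
with $X^{1}$ injective. For $n \geqslant 1$, take a monomorphism into an injective object followed by an $n$-cokernel. For $n = 0$, take a bimorphism into an injective object \cite[Proposition 4.4]{G0}. We define $\E_{\C}(-,X)$ to be the cokernel of $\C(-,X^{n}) \to \C(-,X^{n+1})$.

For $n = 0$ this is the functor of Section \ref{sec.zero}, and for $n = 1$ it is $\Ext^{1}_{\C}(-,X)$. If $\C$ is an $n$-cluster tilting subcategory of an abelian category $\A$, then dimension shifting identifies it with the restriction of $\Ext^{n}_{\A}(-,X)$. The Hilton-Rees theorem \cite{HR} holds for all $n$, by a standard argument.

\begin{proposition}\label{prop.HR}
The assignment $X \mapsto \E_{\C}(-,X)$ extends to a fully faithful additive functor $\overline{\C} \to \mod \C$.
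\end{proposition}

\begin{proof}
By $n$-exactness, $\C(-,X^{\bullet})$ is a projective resolution of $\E_{\C}(-,X)$. Likewise, $\C(X^{\bullet},-)$ is a projective resolution of the cokernel of $\C(X^{1},-) \to \C(X,-)$. This cokernel is $\overline{\C}(X,-)$, because $X \to X^{1}$ is a monomorphism into an injective object. By the comparison theorem and the Yoneda lemma, both $\Hom(\E_{\C}(-,X),\E_{\C}(-,Y))$ and
\[ \Hom(\overline{\C}(Y,-),\overline{\C}(X,-)) \simeq \overline{\C}(X,Y) \]
are identified with the group of homotopy classes of chain maps $X^{\bullet} \to Y^{\bullet}$. These identifications respect composition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Proposition \ref{prop.HR}, the category of direct summands of extension functors is equivalent to $\overline{\C}^{\natural}$, and the extension functors correspond to the objects of $\overline{\C}$. By Lemma \ref{lem.van}, we have $K_{-1}(\C) = 0$. So the result is Theorem \ref{thm.quot} with $\B = \I$.
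\end{proof}

By duality, an $n$-abelian category with enough projectives satisfies the covariant form of the conjecture if and only if $K_{-1}$ of its subcategory of projectives vanishes.

Let us recover three known cases.
\begin{itemize}
\item If $n = 0$, then $K_{-1}(\I) = 0$ by Corollary \ref{cor.zero}. This gives the first assertion of \cite[Theorem 4.14]{G0}.
\item If $\C$ is abelian of finite global dimension, then $\Kb(\I) \to \Db(\C)$ is an equivalence, and $K_{-1}(\I) = 0$ by (K1) and (K2).
\item If $\C$ has countable powers, then the functor $T(I) = I^{\mathbb{N}}$ on $\I$ satisfies $1 \oplus T \simeq T$, and $K_{-1}(\I) = 0$ by the Eilenberg swindle.
\end{itemize}

For an individual summand, the obstruction can be tested in a much coarser category.

\begin{corollary}
Let $\A$ be an abelian category with enough injectives, and let $\I$ be its subcategory of injectives. An idempotent of $\overline{\A}$ splits if and only if its image in $\Db(\A)/\Kb(\I)$ splits.
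\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency, let $M \in \overline{\A}^{\natural}$ be given by the idempotent. Apply the naturality in (K1) to the identity functor from $\A$ with its split exact structure to $\A$ with its abelian one. It shows that $\ob(M)$ is the boundary of the class of $M$ in $K_{0}((\Db(\A)/\Kb(\I))^{\natural})$. If the image of the idempotent splits, then this class comes from $\Db(\A)$. So $\ob(M) = 0$, and Theorem \ref{thm.quot}(a) applies.
\end{proof}

\subsection{Modules over rings}

Auslander's counterexample in \cite{A69} concerns finitely generated modules over a noetherian ring. In that setting, the criterion needs no finiteness assumption on the ring.

\begin{corollary}
For any ring $\Lambda$, the following are equivalent:
\begin{enumerate}
\item[(a)] If $M \in \mod \Lambda$, then every direct summand of the functor $\Ext^{1}_{\Lambda}(M,-)$ on $\Mod \Lambda$ is isomorphic to $\Ext^{1}_{\Lambda}(N,-)$ for some $N \in \mod \Lambda$.
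\item[(b)] The stable category $\mod \Lambda / \langle \proj \Lambda \rangle$ is idempotent complete.
\item[(c)] $K_{-1}(\Lambda) = 0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If a morphism from a finitely presented module factors through a projective module, then it factors through a finitely generated one. So the category in (b) is a full subcategory of the projectively stable category of $\Mod \Lambda$. The dual of Proposition \ref{prop.HR} then shows that (a) and (b) are equivalent. Since $\mod \Lambda$ has cokernels, $K_{-1}(\mod \Lambda) = 0$ by Lemma \ref{lem.van}. Thus (b) and (c) are equivalent by Theorem \ref{thm.quot} and (K3).
\end{proof}

For example, (a) holds for every commutative henselian local ring, noetherian or not, as such rings have trivial $K_{-1}$ by \cite[Theorem 3.7]{Dr}. It fails for $\mathbb{Z}[x,y]/(xy(1-x-y))$, whose group $K_{-1}$ is $\mathbb{Z}$, see \cite[Example A.20]{AGH}.

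\subsection{Every obstruction group occurs}

Recall that a subcategory $\C$ of an abelian category $\A$ is \textit{$n$-cluster tilting} if it is generating, cogenerating and functorially finite, and
\begin{align*}
\C &= \{ X \in \A : \Ext^{i}_{\A}(X,\C) = 0 \text{ for } 0 < i < n \} \\
&= \{ X \in \A : \Ext^{i}_{\A}(\C,X) = 0 \text{ for } 0 < i < n \}.
\end{align*}
Such a subcategory is $n$-abelian, by \cite[Theorem 3.16]{Jasso}.

\begin{proof}[Proof of Theorem \ref{thm.real}]
Fix a field $k$, and let $\V$ be the semisimple category of finite dimensional $G$-graded vector spaces. For $V \in \V$, set $\varphi(V) = \sum_{g \in G} (\dim V_{g}) g \in G$. Define $V^{\vee}$ by $V^{\vee}_{g} = V_{-g}$, so that $\varphi(V \oplus V^{\vee}) = 0$. Let $\cS$ be the subcategory of $\V$ on which $\varphi$ vanishes. For $M \in \Kb(\V)$, set
\[ \chi(M) = \sum_{j} (-1)^{j} \varphi(M^{j}) = \sum_{j} (-1)^{j} \varphi(H^{j}M). \]

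We claim that $M$ is isomorphic to an object of $\Kb(\cS)$ if and only if $\chi(M) = 0$. Necessity is clear. Conversely, starting from the lowest degree, add contractible two-term complexes until all terms but the last lie in $\cS$. The last term then lies in $\cS$ because $\chi(M) = 0$.

Let $\T$ be the subcategory of $\Kb(\V)$ given by $\chi = 0$. By Theorem \ref{thm.frob}, there is a Frobenius abelian category $\A$ whose stable category we may identify with $\T$. In particular, $\Ext^{i}_{\A}(X,Y) \simeq \T(X,Y[i])$ for $i > 0$.

Let $\mathcal{W}$ be the subcategory of $\Kb(\V)$ of the complexes with cohomology only in degrees divisible by $n$, and put $\U = \mathcal{W} \cap \T$. The category $\mathcal{W}$ is idempotent complete, and each $M \in \mathcal{W}$ is a summand of $M \oplus M^{\vee} \in \U$. So $\U^{\natural}$ is equivalent to $\mathcal{W}$. Let $\C$ be the preimage of $\U$ in $\A$.

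We check that $\C$ is $n$-cluster tilting. It contains the projective-injective objects, so it is generating and cogenerating. As $\V$ is semisimple, a complex $M$ lies in $\mathcal{W}$ if and only if $\Hom(M,\mathcal{W}[i]) = 0$ for $0 < i < n$, and also if and only if $\Hom(\mathcal{W},M[i]) = 0$ for $0 < i < n$. Both conditions can be tested on $\U$, which gives the two required equalities.

Next, write $M \in \T$ as $M_{1} \oplus M_{2}$ in $\Kb(\V)$, where $M_{1} \in \mathcal{W}$ and $M_{2}$ has no cohomology in degrees divisible by $n$. The obvious morphisms $M_{1} \oplus M_{1}^{\vee} \to M$ and $M \to M_{1} \oplus M_{1}^{\vee}$ are right and left $\U$-approximations. Lift them to $\A$, and add to them an epimorphism from a projective and a monomorphism into an injective, respectively. This produces right and left $\C$-approximations. Hence $\C$ is $n$-cluster tilting, and therefore $n$-abelian.

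Since $\C$ is generating, its monomorphisms are monomorphisms in $\A$. So the injectives of $\A$ are injective in $\C$, and there are enough of them. Every injective object of $\C$ is a summand of one of these. Thus $\overline{\C} = \U$.

By Theorem \ref{thm.quot} and Lemma \ref{lem.van}, the group $K_{-1}(\I)$ is the cokernel of $K_{0}(\C) \to K_{0}(\mathcal{W})$, and each of its elements is the class of an object $M \in \mathcal{W}$. The function $\chi$ induces a homomorphism from this cokernel to $G$. It is surjective, as one sees by taking one-dimensional spaces in degree $0$. It is injective, since $\chi(M) = 0$ implies $M \in \U$.
\end{proof}

\appendix

\section{Frobenius abelian categories with a given stable category}\label{sec.app}

The purpose of this appendix is to prove the following result, where $k$ is a field.

\begin{theorem}\label{thm.frob}
For every small additive $k$-linear category $\cS$, there is a Frobenius abelian category whose stable category is triangle equivalent to $\Kb(\cS)$.
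\end{theorem}

We first realize $\Kb(\cS)$ by Gorenstein projective modules. We then force all finitely presented modules to be Gorenstein projective, by adjoining left inverses in the manner of Bergman \cite{Berg}. In this appendix, neither $\cS$ nor the categories $\R$ below are assumed to be idempotent complete.

Let $\R$ be a small additive $k$-linear category. An exact complex $C^{\bullet}$ of finitely generated projective $\R$-modules is \textit{totally acyclic} if $\Hom(C^{\bullet},Q)$ is exact for every finitely generated projective $Q$. The cokernels of the differentials of such complexes form a Frobenius exact category $\GP(\R)$. Its projective objects are the finitely generated projective modules, and we write $\underline{\GP}(\R)$ for its stable category. We use the standard fact that if $X \oplus Q \in \GP(\R)$ with $Q$ projective, then $X \in \GP(\R)$.

By a \textit{syzygy} we mean a finitely generated submodule of a finitely generated projective module. We call $\R$ \textit{admissible} if every syzygy lies in $\GP(\R)$. In this case, syzygies are finitely presented, so $\mod \R$ is abelian.

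\begin{lemma}\label{lem.start}
There is an admissible category $\R$ with $\underline{\GP}(\R)$ triangle equivalent to $\Kb(\cS)$.
\end{lemma}

\begin{proof}
See \cite{Kel} for the facts on dg categories used here. Start with the free $k$-linear category on the morphisms of $\cS$, and successively adjoin arrows of degrees $-1, -2, \ldots$ to kill cycles. We obtain a quasi-equivalence $\mathcal{D} \to \cS$, where the dg category $\mathcal{D}$ is concentrated in nonpositive degrees and is free as a graded category. Call a dg $\mathcal{D}$-module \textit{finite} if its underlying graded module is free of finite rank.

We note that a graded submodule $Y$ of a free graded module is free. Indeed, the free module has a $k$-basis of monomials, each a generator followed by a path. Well-order them by length and then lexicographically. The leading monomials of the homogeneous elements of $Y$ are closed under right multiplication by paths. For each one that has no other as an initial segment, choose a homogeneous element of $Y$ with that leading monomial. The products of the chosen elements with paths realize each leading monomial exactly once. Hence the chosen elements generate $Y$ freely.

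For a finite dg module $X$, let $cX$ be the cone of $1_{X}$. Chain maps $cX \to M$ correspond to graded maps $X \to M$ of degree $-1$. So the modules $cX$ are finitely generated projective generators of the abelian category of dg modules and chain maps. This category is thus equivalent to $\Mod \R$, where $\R$ is the subcategory formed by the modules $cX$.

A syzygy is a submodule of some $cX$ and a quotient of some $cX'$, so it is finite by the above. Conversely, let $X$ be finite, and splice the sequences
\[ 0 \to X[j] \to cX[j] \to X[j+1] \to 0, \qquad j \in \mathbb{Z}. \]
Applying $\Hom(-,Q)$ to the result gives, up to signs and a shift, the complex of graded maps from $X$ to $Q$. This complex is exact for projective $Q$, since such a $Q$ is contractible. So $X \in \GP(\R)$. Therefore $\R$ is admissible, and $\underline{\GP}(\R)$ is the homotopy category of finite dg modules.

As $\mathcal{D}$ is nonpositive, the differential of a basis element involves only basis elements of larger degree. So the finite dg modules are the iterated extensions of shifts of representable modules. Their homotopy category is the triangulated subcategory of the derived category of $\mathcal{D}$ generated by the representable modules. The quasi-equivalence identifies it with $\Kb(\cS)$.
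\end{proof}

Let $\R$ be admissible, and let $\R \to \R'$ be a faithful $k$-linear functor that is the identity on objects. Write $N' = N \otimes_{\R} \R'$ for an $\R$-module $N$. We call $\R \to \R'$ \textit{good} if:
\begin{enumerate}
\item[(i)] The functor $N \mapsto N'$ is exact.
\item[(ii)] $\Hom(C^{\bullet},N) \to \Hom((C^{\bullet})',N')$ is a quasi-isomorphism for every totally acyclic complex $C^{\bullet}$ over $\R$ and every $\R$-module $N$.
\item[(iii)] Every syzygy over $\R'$ is isomorphic, up to finitely generated projective summands, to $Y'$ for some syzygy $Y$ over $\R$.
\end{enumerate}
In this case, $(C^{\bullet})'$ is totally acyclic by (i) and (ii). So $\R'$ is admissible by (iii). The cohomology of the complexes in (ii) computes stable morphisms, so the triangle functor $\underline{\GP}(\R) \to \underline{\GP}(\R')$ is fully faithful. By (iii), it is an equivalence.

Good functors are closed under composition. They are also closed under unions of well-ordered chains. Indeed, (i) and (ii) pass to directed colimits. A syzygy over the union is the image of a single morphism of the union, so by (i) it is induced from a syzygy at some stage. This gives (iii).

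\begin{lemma}\label{lem.step}
Let $u : A \to B$ be a monomorphism in an admissible category $\R$. Let $\R'$ be obtained by freely adjoining a morphism $v : B \to A$ with $vu = 1$. Then $\R \to \R'$ is good.
\end{lemma}

\begin{proof}
We write $xr$ for $N(r)(x)$, and we let $L$ be the cokernel of the monomorphism $\R(-,u)$. An $\R'$-module is an $\R$-module $M$ with a $k$-linear map $M(A) \to M(B)$, $x \mapsto xv$, such that $(xv)u = x$.

We first describe $N'$. Put $N_{-1} = 0$ and $N_{0} = N$. Given $N_{i}$, choose a complement $V_{i}$ of $N_{i-1}(A)$ in $N_{i}(A)$, and let $N_{i+1}$ be the pushout of
\[ N_{i} \longleftarrow V_{i} \otimes_{k} \R(-,A) \longrightarrow V_{i} \otimes_{k} \R(-,B). \]
Then $N_{i} \subseteq N_{i+1}$. The union of the $N_{i}$ is an $\R'$-module, with $xv = x \otimes 1_{B}$ for $x \in V_{i}$. Every $\R$-linear map from $N$ to an $\R'$-module extends uniquely to an $\R'$-linear map on this union. So the union is $N'$. In particular, $N \to N'$ is injective, and $\R \to \R'$ is faithful.

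The filtration is natural in $N$, since $N_{i+1}$ is generated over $\R$ by $N_{i}$ and $N_{i}(A)v$. Writing $\mathrm{gr}_{i} N = N_{i}/N_{i-1}$, we have natural isomorphisms
\begin{equation}\label{eq.gr}
(\mathrm{gr}_{i} N)(A) \otimes_{k} L \simeq \mathrm{gr}_{i+1} N, \qquad [x] \otimes [r] \mapsto [xvr].
\end{equation}
By induction, each functor $\mathrm{gr}_{i}$ is exact. This proves (i).

Let $C^{\bullet}$ be totally acyclic. The $\R$-modules $Z$ for which $\Hom(C^{\bullet},Z)$ is exact include the representable ones. They are closed under cokernels of monomorphisms, extensions, direct sums and directed unions. So they include $L$ and, by \eqref{eq.gr}, also $N'/N$. Since $\Hom_{\R'}((C^{\bullet})',N') = \Hom_{\R}(C^{\bullet},N')$, we get (ii).

For (iii), let $M$ be a finitely presented $\R'$-module, and put $e = 1_{B} - uv$. We use Higman's linearization trick \cite{Hig}. By adding a generator for each partial product that occurs in the relations, we obtain a finite presentation in which each relation either has coefficients in $\R$ or reads $y = xv$ for two generators $x,y$. The latter relation is equivalent to the pair of relations $yu = x$ and $ye = 0$. Hence
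\[ M \simeq N' / We\R' \]
for some finitely presented $\R$-module $N$ and some finite dimensional subspace $W \subseteq N(B)$.

Choose such a description with $\dim W$ minimal. If $0 \neq w \in W$ and $wu = 0$, then $w = we$ vanishes in $M$. We could then replace $N$ by $N/w\R$ and lower $\dim W$. So $w \mapsto wu$ is injective on $W$.

Let $J = W \otimes_{k} L$. The $\R'$-module $J'$ is finitely generated projective, because $u$ splits in $\R'$. As $eu = 0$, there is a morphism $\psi : J' \to N'$ given on $J$ by
\[ w \otimes [r] \mapsto wer = wr - (wu)vr, \]
and its cokernel is $M$. It maps $J_{i}$ into $N_{i+1}$. Under \eqref{eq.gr}, the induced map $\mathrm{gr}_{0} J \to \mathrm{gr}_{1} N$ is $w \otimes [r] \mapsto -wu \otimes [r]$, which is injective. The map $\mathrm{gr}_{i+1} J \to \mathrm{gr}_{i+2} N$ is obtained from $\mathrm{gr}_{i} J \to \mathrm{gr}_{i+1} N$ by evaluating at $A$ and tensoring with $L$. So all these maps are injective, and so is $\psi$.

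Now take an exact sequence $0 \to Y \to Q \to N \to 0$ with $Q$ finitely generated projective. By (i), the kernel of $Q' \to N' \to M$ is an extension of the projective module $J'$ by $Y'$. So it is isomorphic to $Y' \oplus J'$. Every syzygy over $\R'$ is the kernel of an epimorphism from a finitely generated projective module onto some such $M$. Thus (iii) follows from Schanuel's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.frob}]
Let $\R_{0}$ be given by Lemma \ref{lem.start}. Given $\R_{j}$, well-order its monomorphisms, and adjoin left inverses to them one at a time, taking unions at limit stages. Call the result $\R_{j+1}$. Lemma \ref{lem.step} applies at each step, since good functors preserve monomorphisms by (i). Let $\R$ be the union of the $\R_{j}$. Then $\R_{0} \to \R$ is good, so $\R$ is admissible and $\underline{\GP}(\R)$ is triangle equivalent to $\Kb(\cS)$.

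A monomorphism in $\R$ is a monomorphism in some $\R_{j}$, so it splits. By adding complements, we see that every monomorphism between finitely generated projective $\R$-modules splits.

Let $M \in \mod \R$, and take $0 \to X \to Q \to M \to 0$ with $Q$ finitely generated projective. As $X \in \GP(\R)$, there is an exact sequence $0 \to X \to Q_{1} \to Z \to 0$ with $Q_{1}$ finitely generated projective and $Z \in \GP(\R)$. The pushout $D$ of $Q \leftarrow X \to Q_{1}$ fits into exact sequences
\[ 0 \to Q \to D \to Z \to 0 \qquad \text{and} \qquad 0 \to Q_{1} \to D \to M \to 0. \]
The first splits, since $\Ext^{1}(Z,Q) = 0$. So $D$ embeds into a finitely generated projective module $Q_{2}$. The monomorphism $Q_{1} \to D \to Q_{2}$ splits, so the second sequence splits as well. Hence $M$ is a syzygy, and $M \in \GP(\R)$.

Therefore the abelian category $\mod \R$ coincides with $\GP(\R)$. It is Frobenius, and its stable category is triangle equivalent to $\Kb(\cS)$.
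\end{proof}

\end{document}
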